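# Do the traps of a supercooled liquid overlap?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended trap model (ETM) of Heuer, Doliwa and Saksaengwijit describes a small glass former by $M$ disjoint trap systems. It reproduces the mean waiting time as a function of energy. However, it overestimates the waiting time fluctuations, and it needs a fitted interaction to decorrelate the energy. We show that the proposed remedy for the first problem, fluctuating subsystem sizes, cannot lower the second moment without altering the first. We then let the subsystems overlap. The resulting model obeys detailed balance and has no interaction parameter. Its mean waiting time equals that of the ETM at every energy and temperature, while all higher moments are strictly smaller. The dynamic interaction follows from the overlap: at low temperatures the energy decorrelates after a number of transitions of order $MT^{-4}$, uniformly in the system size. For disjoint subsystems without interaction this number is at least exponential in $T^{-2}$. All results are derived analytically.

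## I. Introduction

At low temperatures a supercooled liquid hops between metabasins (MB) of its potential energy landscape. The simplest statistical description of such hopping is the trap model [1]. A state is left at an Arrhenius rate fixed by its depth, and the next state is drawn from the density of states.

Heuer, Doliwa and Saksaengwijit [2] tested this picture on a binary Lennard-Jones mixture (BMLJ) of 65 particles. They found that the mean waiting times agree with a superposition of $M\approx3$ trap systems, which they called the extended trap model. Two discrepancies remained. First, the waiting times at fixed energy fluctuate less than predicted, which they tentatively attributed to fluctuating subsystem sizes. Second, the energy decorrelates much faster than predicted. This was corrected by letting a hop redraw the other subsystems with a fitted probability $q$.

Both points have persisted. With an entropic prefactor and $M\approx2$, the normalized second moment at $T=0.5$ is predicted to be about 16 and observed to be about 8 [3]. The coupled landscape model [4,5] extends the approach to large systems, but it takes both the spread of rates at fixed energy and the coupling $q(T)$ from simulations. In the facilitated trap model [6] the coupling is also a separate rule with its own strength. Facilitation does emerge without such a rule in other settings, for example in the mosaic picture [7] and in lattice gases [8].

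This work has two aims. We first decide whether size fluctuations can explain the second moment. We then give up a different assumption of the ETM, namely that the subsystems are disjoint. This single change leaves the first moment exactly as it was, lowers the second moment, and generates the dynamic interaction.

## II. Collections of traps

### A. Definition

Let $\Omega$ be a periodic cubic box of volume $M$, so that a subsystem of the ETM has unit volume. The energies $e(I)$ of disjoint regions $I$ are additive and independent. Under the density of states $G$ they are Gaussian, with mean $e_0|I|/M$ and variance $\sigma_0^2|I|/M$. The total energy is $e=e(\Omega)$.

We denote the Boltzmann distribution by $p$ and its average by $E$, and we set
$$
s=\frac{\beta\sigma_0}{\sqrt M},\qquad \xi(I)=\frac{\sqrt M}{\sigma_0}\big(e(I)-E[e(I)]\big).
$$
Under $p$, $\xi$ is standard white noise. Under $G$ it has an additional drift $s$ per unit volume. We write $\xi(h)=\int h\,d\xi$ and $\|h\|^2=\int h^2$.

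A *collection of traps* is a family of regions. Region $I$ hops at the rate
$$
r_I=A_I\exp(\beta e(I))=\Gamma_I Z_I,\qquad Z_I=\exp\big(s\xi(I)-s^2|I|/2\big),\tag{1}
$$
and the energies inside $I$ are then redrawn from $G$. The constant $A_I$ contains the barrier level and the attempt frequency, and $\Gamma_I=E[r_I]$.

The measure $Z_Ip$ equals $G$ inside $I$ and $p$ outside. The equilibrium flux of a hop is therefore $\Gamma_I\,p(\text{outside})\,G(\text{old})\,G(\text{new})$, which is symmetric. Thus detailed balance holds whether or not the regions overlap. The ETM with $q=0$ consists of $M$ disjoint unit regions with equal $A_I$.

Equation (1) is the activated law of Ref. [1]. The simulations of Ref. [2] also impose a minimum barrier for shallow traps. We omit this cap unless stated otherwise.

### B. Some previous results

Let $R=\sum_I r_I$ be the total rate, and let $E_e$ be the Boltzmann average at fixed total energy. The visited states have the distribution $\varphi=Rp/E[R]$, and each visit lasts an exponential time with mean $1/R$. The moments of the waiting time at energy $e$ and its normalized variance $S(e)$ are therefore
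$$
\langle\tau^k(e)\rangle=k!\,\frac{E_e[R^{1-k}]}{E_e[R]},\qquad S(e)+1=2E_e[R]\,E_e[1/R].\tag{2}
$$
The interaction $q$ does not affect these quantities [2].

For a region of volume fraction $x=|I|/M$, put $Y_I=s(\xi(I)-x\xi(\Omega))$. This Gaussian variable is independent of $e$ and has variance $v(x)=\beta^2\sigma_0^2x(1-x)$. Hence
$$
r_I=E_e[r_I]\exp\big(Y_I-v(x)/2\big),\qquad E_e[r_I]\propto\exp(\beta xe).\tag{3}
$$
For the ETM, the slope $c(e)=-T\,\partial_e\ln\langle\tau(e)\rangle$ is thus $1/M$ [2,3]. The variance does not depend on $e$, and we call it $S_M$.

For the BMLJ system, Ref. [2] gives $\sigma_0^2=9.05$. At $T=0.45$ it finds that $\ln\langle\tau(e)\rangle$ is linear on $[-300,-295]$ with $c$ close to $1/3$. The average of $S(e)$ over this window is $S_0\approx9$.

## III. Sliding trap model: Definition and interpretation

Reference [2] remarks that the borders of the subsystems should not be regarded as fixed. We take this literally and let a region of given shape relax at any position.

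Let $K$ be a region of unit volume and $K_t=K+t$. In the *sliding trap model* (STM) all $K_t$ hop according to Eq. (1), with equal prefactors:
$$
R=\Gamma\int_\Omega Z_t\,dt,\qquad Z_t=Z_{K_t}.\tag{4}
$$
There is no further rule. A hop affects neighboring regions only because it redraws the part that they share.

Let $\delta(u)=|K\setminus K_u|$, and let $|u|$ be the periodic distance from the origin. We assume that
$$
\lambda\min(|u|,1)\le\delta(u)\le\Lambda|u|\tag{5}
$$
with $\lambda>0$, and that both $K$ and its complement contain a ball of radius $r_0$. This holds for balls and cubes smaller than the box.

For a direct comparison with the ETM we choose $K$ such that $M\ge2$ translates $K_{t_1},\dots,K_{t_M}$ tile the box. For $M=3$ one can take a hexagonal prism, the Voronoi cell of the lattice generated by the box edges and one third of the body diagonal. The transition rates of the STM are then those of the ETM with $q=0$, averaged over all positions of the tiling.

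Below, $a$ and $C$ denote positive constants whose values may change from line to line.

## IV. Results of the comparison

### A. Can size fluctuations lower the second moment?

Suppose that each MB carries its own partition into disjoint subsystems, with arbitrary number, sizes and prefactors. We assume that the partition is fixed during a visit and that, in equilibrium, it is independent of the energies. The average $E_e$ now includes the partition, and $E_e[R]$ is taken to be finite. Let $[F]$ be the average of $F(x)$ over the volume fraction $x$ of the subsystem that hops out of a MB of energy $e$.

**Result 1.**

(a) The slope and its derivative are the mean and, up to a factor, the variance of the size:
$$
c(e)=[x],\qquad c'(e)=\beta\big([x^2]-[x]^2\big).
$$

(b) If $c(e)=1/M$ on some interval, then $S(e)\ge S_M$ for all $e$. Equality holds only for $M$ identical subsystems.

(c) If no partition has more than $m$ subsystems, then for every $0<\theta\le1$
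$$
\frac{2}{S(e)+1}\le\left(\frac{(1+\theta)^2}{4\theta}\right)^{(m-1)/2}\Big[\exp\big(-(1-\theta)v(x)/2\big)\Big].\tag{6}
$$

The proof is in Appendix I. By (b), the ETM already has the *smallest* second moment among all disjoint collections with its first moment. For $M=3$ and $T=0.45$, Eq. (6) with $\theta=0.15$ gives $S_3>60$.

Part (c) covers data that are only approximately linear. Take $T=0.45$ and a mean slope of $1/3$ on $[-300,-295]$. Allow any partition into two or more subsystems of at least $1/6$ of the box, i.e. about 11 particles. If the slope increases by $\Delta c$ across the window, Appendix I shows that
$$
\frac{2}{S_0+1}\le0.073+0.43\,\Delta c+1.19\,(\Delta c)^2.\tag{7}
$$
The value $S_0=9$ requires $\Delta c>0.19$, which is more than half of the slope itself. Within this class, size fluctuations can thus explain the second moment only if the first moment is clearly curved.

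### B. Time series of waiting times

Let $f_\tau(n)$ be the normalized equilibrium autocorrelation of waiting times $n$ transitions apart.

**Result 2.** Let $K$ tile the box.

(a) The STM and the ETM have the same energy distribution and the same $\langle\tau(e)\rangle$, for every $e$ and $T$.

(b) Every moment $\langle\tau^k(e)\rangle$ with $k\ge2$ is strictly smaller in the STM. In particular, $S_{\rm STM}<S_M$.

(c) For fixed $M$ and large $s$,
$$
\frac{S_{\rm STM}+1}{S_M+1}\le\exp(-as^{2/3}).
$$

(d) For fixed $M$, large $s$ and all $n\ge1$, the STM satisfies $0\le f_\tau(n)\le Cs^{12}\exp(-s^2/M)$.

Parts (a) and (b) can be seen directly. Let $R^{(t)}=\Gamma\sum_jZ_{t+t_j}$ be the rate of the ETM whose tiling is shifted by $t$. Then
$$
R=\frac1M\int_\Omega R^{(t)}\,dt.\tag{8}
$$
The joint law of $R^{(t)}$ and $e$ does not depend on $t$. Hence $E_e[R]$ has its ETM value, which gives (a). Since $R^{1-k}$ is strictly convex, Jensen's inequality and Eq. (2) give (b) in the weak form.

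Equality would require $R^{(t)}=R^{(t')}$ almost surely for almost all $t,t'$. Exponentials of distinct linear forms $Y_I$ are linearly independent, so the two tilings would have to coincide. Equation (5) excludes this for small $t-t'\neq0$.

Part (a) and the weak form of (b) do not use the Arrhenius law. They hold for any rate $r(e(K_t))$, including the capped one, provided that a region is redrawn from its Boltzmann law weighted with $r$. Parts (c) and (d) are proved in Appendices II and IV.

Thus every fit of the ETM to the mean waiting time carries over unchanged, and successive waiting times are still uncorrelated at low temperatures. The second moment, however, is lowered by a factor that grows faster than any power of $1/T$.

Overlap also removes the conflict between the two measured moments. Divide the box into $M^n$ equal cells labeled $(i_1,\dots,i_n)$, and let the $j$th tiling group the cells by $i_j$. The variables $Y_I$ of different tilings are uncorrelated. At fixed $e$, the averaged rate is therefore the mean of $n$ independent copies of the ETM rate.

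Each copy is at least $E_e[R]\exp(-v(1/M)/2)$, because its $Y_I$ sum to zero. The law of large numbers and dominated convergence give $S\to1$ as $n\to\infty$. By varying the weights of the tilings continuously, one obtains every $S$ in $(1,S_M]$ with exactly the first moment of the ETM. So $c=1/3$ and $S=9$ are compatible for overlapping regions, although the regions of this example are not compact.

### C. Sequence of energies

Let $f_e(n)$ be the normalized equilibrium autocorrelation of the energy after $n$ transitions. We measure the memory of the energy by
$$
n_e=\sum_{n\ge0}f_e(n).
$$

**Result 3.** For the ETM with $q=0$,
$$
n_e\ge\frac{(M-1)^2}{M}\,s^2\exp(s^2).\tag{9}
$$
For the STM, at all temperatures,
$$
aM(1+s^2)^2\le n_e\le CM(1+s^2)^2.\tag{10}
$$
Here $a$ and $C$ depend only on $\lambda$, $\Lambda$, $r_0$ and the diameter of $K$. They do not depend on the size of the box, and $K$ need not tile it.

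The proofs are in Appendices III and IV. For $M=3$ and $T=0.5$, Eq. (9) gives $n_e>10^6$, whereas the BMLJ energy decorrelates substantially within about 40 transitions [2]. A mismatch of this kind was the reason for introducing $q$. Equation (10) shows that overlap alone replaces the exponential by the power law $T^{-4}$. Since $s$ is an intensive quantity, the number of transitions per subsystem, $n_e/M$, has the same order in the smallest box as in a macroscopic sample.

## V. Discussion

### A. How does overlap produce a dynamic interaction?

The proofs make the following picture precise. After a hop, the region $K_t$ has an infinite-temperature energy and hence a large rate. A region displaced by $u$ shares most of this energy, and its rate is typically smaller only by $\exp(-s^2\delta(u))$. The next hop therefore occurs at a distance of order $s^{-2}$. The active region wanders through the sample, renews the energies on its way, and needs about $s^4$ steps to move by its own diameter.

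Regions that contain very low energies have small rates and are entered less readily. The interaction thus depends on energy, as Refs. [2,5] suggested it should, and detailed balance holds without any adjustment. The mechanism resembles the mobile defects of the one-spin facilitated model [9], but no kinetic constraint has been imposed.

### B. Scope of the results

No simulation is reported here. The constants in Results 2 and 3 are not optimized, and we have not evaluated $S_{\rm STM}$ for a compact $K$ at the BMLJ temperatures. Whether a particular shape fits $S_0$ and $f_e(n)$ quantitatively remains to be tested. The random-walk nature of the particle displacements is an input, as it is in the ETM.

The numbers in Sec. IV refer to the uncapped law (1), so they need not coincide with the Monte Carlo values of Ref. [2]. An exponential entropic prefactor [3] only changes the value of $s$ in Results 2 and 3.

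The STM also treats the energy as a continuous field. The relevant displacements exchange a volume of order $s^{-2}$, which is between one and two particles for the BMLJ system at $T=0.45$. At much lower temperatures the discreteness of the particles should become important.

## VI. Summary

For disjoint trap systems with the activated law (1), a constant slope $1/M$ forces the second moment to be at least that of the ETM. Size fluctuations can lower it only by curving the first moment.

Overlapping trap systems have exactly the thermodynamics and the mean waiting times of the ETM, but strictly smaller higher moments. Their energy memory is of order $M(1+s^2)^2$ transitions, for every system size and without a coupling parameter. The two discrepancies of the ETM can thus have a common origin, namely its fixed borders.

## Appendix I: Disjoint subsystems

By Eq. (3), $E_e[R]$ is the average over partitions of $\sum_IB_I\exp(\beta x_Ie)$, with $B_I\ge0$ independent of $e$. The terms of this sum are the weights that define $[\,\cdot\,]$. Two logarithmic derivatives give part (a).

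Under the hypothesis of (b), part (a) shows that every subsystem with nonzero rate has $x=1/M$. Divide the rest of the box into subsystems of the same size and zero rate, and label all $M$ in random order. Then
$$
R=E_e[R]\sum_{j=1}^M w_j\exp\big(Y_j-v(1/M)/2\big).
$$
The random weights $w_j$ have mean $1/M$. The vector $Y$ is independent of them and is distributed as in the ETM. Jensen's inequality for the average over $w$ gives $S\ge S_M$, and equality requires $w_j=1/M$ almost surely.

For (c), let $f$ be any function with $E_e[f]=1$. The Cauchy–Schwarz inequality gives $1\le E_e[1/R]\,E_e[f^2R]$, so that
$$
\frac2{S+1}\le\frac{E_e[f^2R]}{E_e[R]}.
$$
For a partition into $k\le m$ parts, $Y$ is a Gaussian vector of dimension $k-1$. Choose $f$ as the density ratio that multiplies its covariance by $2\theta/(1+\theta)$. The weight $f^2$ then multiplies the covariance by $\theta$ and has total mass $((1+\theta)^2/4\theta)^{(k-1)/2}$. The average of $f^2\exp(Y_I-v/2)$ is this mass times $\exp(-(1-\theta)v/2)$. Summing over $I$ proves Eq. (6).

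For Eq. (7), take $m=6$, $\theta=0.3$ and $\beta^2\sigma_0^2=44.69$. The prefactor in Eq. (6) is below $2.354$, and the averaged function is at most $F(x)=\exp(-15.64\,x(1-x))$. Since $F''$ is convex, so is
$$
\frac{F(x)-F(1/3)-F'(1/3)(x-1/3)}{(x-1/3)^2}.
$$
This ratio is below $2.02$ at $x=1/6$ and at $x=5/6$, and hence in between. Also $F(1/3)<0.031$.

Now average over the energy window. The linear term drops out because the mean slope is $1/3$. By part (a), the window average of $[(x-1/3)^2]$ is at most $T\Delta c/5+(\Delta c)^2/4$. Finally, $2/(S_0+1)$ is at most the window average of $2/(S+1)$, by convexity. This gives Eq. (7).

## Appendix II: Reduction of the second moment

Write $Y_t=Y_{K_t}$ and $v=v(1/M)$. Fix a small $u\ne0$ such that all $K_{zu}$ with $0\le z\le1$ avoid some ball $B$. Let $u_i=iu/n$ for $i=0,\dots,n$, and let $R_n$ be the mean of the $R^{(u_i)}$.

By Eq. (8), $R$ is an average of translates of $R_n$, so $E_e[1/R]\le E_e[1/R_n]$. Keeping only the largest term in $R_n$ gives
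$$
\frac{S_{\rm STM}+1}{2}\le M(n+1)\exp(v/2)\,E[\exp(-H)],\qquad H=\max_{i,j}Y_{u_i+t_j}.
$$
Since $\sum_jY_{u_i+t_j}=0$, we have $H\ge0$ and $|Y_{u_i}|\le MH$. Therefore
$$
E[\exp(-H)]\le\exp(-n)+\text{Prob}\big(|Y_{u_i}|\le Mn\text{ for all }i\big).
$$

Let $N_i$ be the part of $K_{u_i}$ that is not covered by the earlier translates. Then $|N_i|\le\Lambda|u|/n$ and $\sum_{i\ge1}|N_i|\ge\delta(u)$. Hence at least $an$ indices satisfy $|N_i|\ge\delta(u)/2n$.

For such an index, $\xi(N_i)-(|N_i|/|B|)\xi(B)$ is independent of the earlier $Y_{u_l}$, and its covariance with $Y_{u_i}$ is $s|N_i|$. The variance of $Y_{u_i}$ conditional on the earlier variables is therefore at least
$$
\frac{s^2|N_i|}{1+|N_i|/|B|}\ge\frac{as^2}{n}.
$$
Each of these indices contributes a factor of at most $Cn^{3/2}/s$ to the probability. Choosing $n$ as a small multiple of $s^{2/3}$ gives $E[\exp(-H)]\le2\exp(-as^{2/3})$.

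On the other hand, Eq. (6) with $m=M$ and $\theta=s^{-2}$ gives $S_M+1\ge as^{1-M}\exp(v/2)$. This proves Result 2(c).

## Appendix III: Variational formula and upper bound on $n_e$

Let $E_t$ be the average under $p_t=Z_tp$, and let $\Pi_t$ be the conditional average under $p_t$ given the noise outside $K_t$. For the STM, $\varphi=M^{-1}\int p_t\,dt$, and one transition acts on a function $g$ as
$$
Pg=\frac{\int Z_t\,\Pi_tg\,dt}{\int Z_t\,dt}.
$$
It follows that
$$
E_\varphi[g\,Pg]=\frac1M\int E_t[(\Pi_tg)^2]\,dt.\tag{11}
$$
The same calculation for two different functions shows that $P$ is self-adjoint, and $0\le P\le1$. Its Dirichlet form is
$$
\mathcal D(g)=\frac1M\int D_t\,dt,\qquad D_t=E_t[(g-\Pi_tg)^2].
$$
For the ETM, the integrals are replaced by sums over the $M$ tiles.

The reduced energy $X=\xi(\Omega)-s$ has mean zero and variance $M$ under every $p_t$. The spectral theorem gives the standard variational formula [10]
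$$
n_e=\sup_g\frac{E_\varphi[Xg]^2}{M\,\mathcal D(g)}.\tag{12}
$$
Equation (11) yields $f_e(1)=1-1/M$. Since $P\ge0$, Jensen's inequality gives $f_e(n)\ge f_e(1)^n$, and hence $n_e\ge M$.

For the ETM choose $g=\sum_j\exp(-s\xi(K_{t_j})-s^2/2)$. Gaussian integration gives $E_\varphi[Xg]=-s(M-1+\exp(-s^2))$ and $\mathcal D(g)\le\exp(-s^2)$. This proves Eq. (9).

We turn to the upper bound for the STM. By density we may take $g$ bounded. Define the function $\alpha_t$ on $\Omega$ by
$$
\int h\,\alpha_t=E_t\big[\xi(h1_{\Omega\setminus K_t})\,\Pi_tg\big]\quad\text{for all square-integrable }h.
$$
It vanishes on $K_t$. Splitting $X$ into its parts inside and outside $K_t$ gives $|E_t[Xg]-\int\alpha_t|\le\sqrt{D_t}$. With $\bar\alpha=M^{-1}\int\alpha_t\,dt$ we obtain
$$
|E_\varphi[Xg]|\le\sqrt{\mathcal D(g)}+\sqrt M\,\|\bar\alpha\|.\tag{13}
$$

*One step.* Suppose that $s^2\delta\le1$, where $\delta=\delta(t-t')$. Let $\nu$ be the law with drift $s$ on $K_t\cap K_{t'}$ only, and put $X_h=\xi(h)-E_\nu[\xi(h)]$.

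The laws $\nu$ and $p_t$ agree outside $K_t$, so $E_\nu[X_h\Pi_tg]=\int h\alpha_t$. The same holds for $t'$. Thus
$$
\int h(\alpha_t-\alpha_{t'})=E_\nu[X_h(\Pi_tg-g)]+E_\nu[X_h(g-\Pi_{t'}g)].
$$
With $J=K_t\setminus K_{t'}$ we have $d\nu/dp_t=1/Z_J$. By Cauchy–Schwarz, the square of the first term is at most $D_t$ times
$$
E_\nu[X_h^2/Z_J]=\exp(s^2\delta)\Big(\|h\|^2+s^2\Big(\int_Jh\Big)^2\Big)\le6\|h\|^2.
$$
The second term is bounded in the same way. Hence $\|\alpha_t-\alpha_{t'}\|^2\le12(D_t+D_{t'})$.

A displacement $|u|\le1$ can be split into $N=\lceil\Lambda s^2\rceil$ such steps. Therefore
$$
\int\|\alpha_{t+u}-\alpha_t\|^2dt\le24N^2M\,\mathcal D(g).\tag{14}
$$

*From steps to the mean.* Let $F(t)=\sum_kF_k\exp(ik\cdot t)$ be a real function on $\Omega$ that vanishes on a ball of radius $r_0$. We claim that its mean satisfies
$$
F_0^2\le C\int_{|u|\le1}du\int dt\,\big(F(t+u)-F(t)\big)^2,\tag{15}
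$$
with $C$ independent of $M$.

The double integral is at least $aM\sum_k|F_k|^2\min(k^2,1)$. Let $\zeta$ be the uniform probability density on the ball, and $\zeta_k=\int\zeta\exp(ik\cdot t)\,dt$. From $\int F\zeta=0$ we get $F_0=-\sum_{k\ne0}F_k\zeta_k$. Equation (15) now follows from Cauchy–Schwarz, because in three dimensions
$$
\frac1M\sum_{k\ne0}\frac{|\zeta_k|^2}{\min(k^2,1)}\le\frac1M\sum_{0<|k|\le1}\frac1{k^2}+\|\zeta\|^2\le C.
$$

For fixed $y$, the function $t\mapsto\alpha_t(y)$ vanishes on $y-K$, which contains such a ball. Applying Eq. (15), integrating over $y$ and using Eq. (14) gives $\|\bar\alpha\|^2\le CN^2M\mathcal D(g)$. Equations (12) and (13) then yield $n_e\le CMN^2$, which is the upper bound in Eq. (10).

## Appendix IV: Lower bound on $n_e$ and waiting time correlations

Since $n_e\ge M$, we may assume that $s$ is large.

*Three estimates.* Let $U$ be a ball of radius at least 1 in the periodic distance, and let $t\in U$. Then $U$ contains a ball of volume $V=(4\pi/3)s^{-6}$ whose points all lie within $2s^{-2}$ of $t$. Let $\eta_t$ be $1_{K_t}$ minus the average of $1_{K_z}$ over $z$ in this small ball. It satisfies $|\eta_t|\le1$ and $\int|\eta_t|\le4\Lambda s^{-2}$. Jensen's inequality gives
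$$
\int_UZ_z\,dz\ge VZ_t\exp(-s\xi(\eta_t)).\tag{16}
$$
Put $W_U=1+\int_UZ_z\,dz$. We use Eq. (16) directly, then together with $W_U\ge(\int_UZ)^{1/2}$, and then as a geometric mean for two points $t,t'\in U$:
$$
Z_t/W_U\le V^{-1}\exp(s\xi(\eta_t)),\tag{17}
$$
$$
Z_t/W_U\le V^{-1/2}Z_t^{1/2}\exp(s\xi(\eta_t)/2),\tag{18}
$$
$$
Z_tZ_{t'}/W_U\le V^{-1}(Z_tZ_{t'})^{1/2}\exp(s\xi(\eta_t+\eta_{t'})/2).\tag{19}
$$
The $\eta$ terms change Gaussian averages only by bounded factors. The right side of Eq. (17) thus has $k$th moment at most $C_ks^{6k}$, under $p$ and under every $p_z$. Under $p$, the right sides of Eqs. (18) and (19) have means at most $Cs^3\exp(-s^2/8)$ and $Cs^6\exp(-s^2\delta(t-t')/4)$, respectively.

*Test function.* Put $d=\min(r_0,1)/6$ and $\ell=\operatorname{diam}K+2$. Choose a Lipschitz function $0\le\psi\le1$ that equals 1 within distance $2d$ of $K$ and vanishes beyond distance $3d$. It vanishes on a ball of radius $r_0/2$ and has a bounded integral, so $M-\int\psi\ge aM$.

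Let $\psi_t$ be its translate by $t$. Let $\omega_t=Z_t/W_U$, where $U$ is the ball of radius $\ell$ around $t$. We choose
$$
g=\xi(\Omega)-\int\omega_{t'}\,\xi(\psi_{t'})\,dt'.
$$
Fix $t$ and work under $p_t$. We call a variable *negligible* if its root mean square is at most $C\exp(-as^2)$.

First, $\omega_{t'}\xi(\psi_{t'})$ is negligible whenever $|t'-t|>d$. For $|t'-t|\le\ell$, the mean $E_t[\omega_{t'}]=E[Z_t\omega_{t'}]$ is exponentially small by Eqs. (19) and (5). For $|t'-t|>\ell$, the majorant of $\omega_{t'}$ in Eq. (18) does not involve the noise in $K_t$, so the mean is again exponentially small. The higher moments of $\omega_{t'}$ and $\xi(\psi_{t'})$ grow only polynomially in $s$. Hölder's inequality gives the assertion.

Second, let $\kappa=\int_{|t'-t|\le d}\omega_{t'}\,dt'$, and let $U$ be the ball of radius $\ell+1$ around $t$. Every denominator occurring in $\kappa$ lies between $\int_{|z-t|\le d}Z_z\,dz$ and $W_U$. Hence
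$$
0\le1-\kappa\le\frac1{W_U}\Big(1+\int_{z\in U,\,|z-t|>d}Z_z\,dz\Big).
$$
By Eqs. (18) and (19), the right side has an exponentially small mean under $p_t$. As $1-\kappa\le1$, the variable $(1-\kappa)\xi(\psi_t)$ is negligible.

Now write $g=\xi(1-\psi_t)-\Phi_t+\Delta_t$, where
$$
\Phi_t=\int_{|t'-t|>2\ell}\omega_{t'}\xi(\psi_{t'})\,dt',\qquad
\Delta_t=\xi(\psi_t)-\int_{|t'-t|\le2\ell}\omega_{t'}\xi(\psi_{t'})\,dt'.
$$
The first two terms of $g$ do not involve the noise in $K_t$, so $D_t\le E_t[\Delta_t^2]$. Up to negligible terms,
$$
\Delta_t=\int_{|t'-t|\le d}\omega_{t'}\,\xi(\psi_t-\psi_{t'})\,dt'.
$$
Since $\kappa\le1$, the square of this integral is at most $\int_{|t'-t|\le d}\omega_{t'}\,\xi(\psi_t-\psi_{t'})^2dt'$.

For these $t'$ the function $\psi_t-\psi_{t'}$ vanishes within $2s^{-2}$ of $K_t\cup K_{t'}$. Under $p$, the variable $\xi(\psi_t-\psi_{t'})$ is therefore independent of the right side of Eq. (19). Its variance is at most $C|t-t'|^2$. Using Eq. (5),
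$$
E_t[\Delta_t^2]\le Cs^6\int|u|^2\exp(-\lambda s^2|u|/4)\,d^3u+C\exp(-as^2)\le Cs^{-4}.
$$
Thus $\mathcal D(g)\le Cs^{-4}$.

Both $\Delta_t$ and each $\omega_{t'}\xi(\psi_{t'})$ depend only on the noise in a bounded volume. Their covariances with $X$ are therefore at most $C$ times their root mean squares. It follows that, for large $s$,
$$
E_t[Xg]\ge M-\int\psi-Cs^{-2}-CM\exp(-as^2)\ge aM.
$$
Equation (12) gives $n_e\ge aMs^4$, which completes the proof of Eq. (10).

*Waiting times.* For $n\ge1$, the covariance of two waiting times $n$ transitions apart is the covariance of $1/R$ and $P^n(1/R)$ under $\varphi$. Since $0\le P\le1$, it lies between zero and the expression (11) with $g=1/R$.

By Eq. (16), $1/R\le(\Gamma VZ_t)^{-1}\exp(s\xi(\eta_t))$. The factor $1/Z_t$ turns $\Pi_t$ into the Boltzmann average over the noise in $K_t$. Hence
$$
E_t\big[(\Pi_tR^{-1})^2\big]\le(\Gamma V)^{-2}E[\exp(2s\xi(\eta_t))]\le CM^2s^{12}\langle\tau\rangle^2,
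$$
where $\langle\tau\rangle=1/(M\Gamma)$.

The normalized variance of all waiting times is $2E[R]E[1/R]-1$. By Jensen's inequality at fixed $e$ and Eq. (3), it is at least $2\exp(s^2/M)-1$. Dividing the covariance by the variance proves Result 2(d).
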